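\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\pr#1{\mathbb{P}\{#1\}}
\def\cf#1{\mathbf{1}\{#1\}}
\def\SL{\mathrm{SL}}
\def\SO{\mathrm{SO}}
\def\dd{\mathrm{d}}
\def\ii{\mathrm{i}}
\def\tF{\overline F}
\def\toi{\to\infty}
\def\dist{\mathrm{dist}}
\def\rx{\epsilon}
\def\ve{\varepsilon}

\begin{document}
\begin{center}
\textbf{STRONG RENEWAL THEOREMS WITH INFINITE MEAN\\ FOR PRODUCTS OF RANDOM MATRICES}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $\mu$ be a strongly irreducible and proximal probability measure on $\SL_d(\R)$, under which the law $F$ of $\log\|g\|$ has a regularly varying tail with exponent $\alpha\in(0,1)$. We prove Strong Renewal Theorems (SRTs) for the log-norm of the random walk generated by $\mu$. For $\alpha>1/2$ the SRT needs no further assumption, and it also holds for vector norms and matrix coefficients. This is the infinite mean counterpart of Kesten's renewal theorem. For $\alpha\le1/2$ the integral criterion of Caravenna and Doney, applied to $F$, is necessary for the SRT. It is sufficient if $\alpha>1/3$, and it is sufficient for every $\alpha$ in groups of real rank one, such as $\SL_2(\R)$. The threshold $1/3$ is sharp in every semisimple group of higher rank, even when $F$ is a Pareto law.

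\paragraph{\it Keywords and phrases.} Renewal, regular variation, random matrix products, local limit theorem, real rank.

\paragraph{\it 2020 Mathematics Subject Classification.} 60K05, 60B15, 60B20.
\end{abstract}

\section{Introduction}\label{s:intro}
Let $d\ge2$, let $g_1,g_2,\ldots$ be i.i.d.\ with law $\mu$ on $\SL_d(\R)$, and put $\Pi_n=g_1\cdots g_n$, with $\Pi_0$ the identity. For a matrix or vector $p$, write $\kappa(p)=\log\|p\|$, where $\|\cdot\|$ is the Euclidean operator norm and $\kappa(0)=-\infty$. The renewal measure of the walk is
\[
U(\dd x)=\sum_{n=0}^\infty\pr{\kappa(\Pi_n)\in\dd x}.
\]
Let $F$ be the law of $\kappa(g_1)\ge0$. Two conditions are in force throughout.
\begin{enumerate}
\item Regular tail: for some $A$ that is regularly varying with exponent $\alpha\in(0,1)$,
\begin{equation}\label{e:tail}
\tF(x):=F((x,\infty))\sim1/A(x)\quad\text{as }x\toi .
\end{equation}
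\item Strong irreducibility and proximality: the semigroup $\Gamma$ generated by the support of $\mu$ preserves no finite union of nonzero proper subspaces of $\R^d$, and it contains a proximal matrix, i.e.\ one with a simple dominant eigenvalue.
\end{enumerate}
Fix $h>0$ and $I=(0,h]$. We say that the strong renewal theorem (SRT) holds if
\begin{equation}\label{e:SRT}
\lim_{x\toi}x\tF(x)\,U(x+I)=c_\alpha h,\qquad c_\alpha=\frac{\sin\pi\alpha}{\pi}.
\end{equation}

For sums of i.i.d.\ numbers with law $F$, the corresponding problem is solved. Garsia and Lamperti \cite{GL} and Erickson \cite{Er} proved the SRT for $\alpha>1/2$. For $\alpha\le1/2$ it can fail \cite{Wi}, but it holds if $F(x+I)=O(\tF(x)/x)$ \cite{Do,VT}. Chi \cite{Chi} replaced this pointwise bound by integral criteria, and carried them over to infinitely divisible laws and ladder heights. Caravenna and Doney \cite{CD} then showed that for $\alpha\le1/2$ the scalar SRT is equivalent to
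\begin{equation}\label{e:CD}
\lim_{\delta\to0}\varlimsup_{x\toi}\ \frac{x}{A(x)}\int_{1\le z\le\delta x}\frac{A(z)^2}{z}\,F(x-\dd z)=0 .
\end{equation}

For matrix products, the renewal theorem with finite mean goes back to Kesten \cite{K1,K2}; see \cite{GLP} for conditions like the second one above. With infinite mean, convergence to stable laws is due to Hennion and Herv\'e \cite{HH} for positive matrices and to P\'eneau \cite{Pe2} in the present setting. A Local Limit Theorem (LLT) for positive matrices is given in \cite{ML}. We know of no SRT for matrix products with infinite mean.

There are two obstacles. First, the operator renewal theorems of \cite{Go1,MT} require a spectral gap, and the classical proof of a gap for invertible matrices uses exponential moments of $\kappa(g_1)$, whereas here even the first moment is infinite. Second, large factors can cancel. The probabilistic approach of \cite{Do,Chi,CD} locates $S_n=\sum_{i\le n}\kappa(g_i)$ through its few large terms, but $\kappa(\Pi_n)$ depends on the relative position of the large factors as well as on their sizes.

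Our first result shows that for $\alpha>1/2$ the scalar theorem survives in full. Let $\nu$ be the unique $\mu$-stationary probability measure on the projective space $\mathrm P(\R^d)$, and let $[v]$ be the line through $v\neq0$.

\begin{theorem}\label{t:GT}
Let $\alpha\in(1/2,1)$. Then the SRT holds. More generally, uniformly over $d\times d$ matrices $p,q$ of norm one,
\[
x\tF(x)\sum_{n=0}^\infty\pr{\kappa(p\Pi_nq)\in x+I}\to c_\alpha h ,
\]
and for continuous $\psi$ on $\mathrm P(\R^d)$, uniformly over unit vectors $v$,
\[
x\tF(x)\sum_{n=0}^\infty\E\big[\psi([\Pi_nv])\cf{\kappa(\Pi_nv)\in x+I}\big]\to c_\alpha h\int\psi\,\dd\nu .
\]
\end{theorem}

Taking $p,q$ of rank one gives the SRT for matrix coefficients. Since $\Pi_n$ has the same law as $g_n\cdots g_1$, the last limit is the analogue of Kesten's theorem.

For $\alpha\le1/2$ the geometry of the group enters. Say that $\mu$ \emph{has rank one} if some closed subgroup $G\supset\Gamma$ acts continuously and isometrically on a separable Gromov hyperbolic space with a base point $o$, in such a way that
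\begin{equation}\label{e:rank}
\sup_{g\in G}|\kappa(g)-\dist(o,go)|<\infty .
\end{equation}
By the Cartan decomposition, this is the case whenever $\Gamma$ lies in a connected simple Lie subgroup of real rank one; the space is the symmetric space with a rescaled metric. In particular, every $\mu$ on $\SL_2(\R)$ has rank one. The main result of the paper is the following.

\begin{theorem}\label{t:LE}
Let $\alpha\in(0,1/2]$.
\begin{enumerate}
\item[1)] If the SRT holds, then $F$ satisfies \eqref{e:CD}.
\item[2)] If $\alpha>1/3$ or $\mu$ has rank one, then the SRT holds if and only if $F$ satisfies \eqref{e:CD}.
\end{enumerate}
\end{theorem}

\begin{remark}
Under the hypothesis of 2), the matrix walk therefore satisfies the SRT exactly when the scalar walk $S_n$ does. No non-lattice condition is needed: \eqref{e:SRT} then holds for every $h>0$ even if $F$ is arithmetic.
\end{remark}

The restriction in 2) cannot be removed in any group of higher rank.

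\begin{prop}\label{p:sharp}
Let $G\subset\SL_d(\R)$ be a connected semisimple Lie subgroup of real rank at least two, which is closed under transposition, acts irreducibly on $\R^d$, and contains a proximal matrix. Let $F$ be any law on $[0,\infty)$ satisfying \eqref{e:tail} with $\varliminf_{x\toi}A(x)^3/x<\infty$. Then there is a strongly irreducible and proximal $\mu$ on $G$, under which $\kappa(g_1)$ has law $F$, for which the SRT fails.
\end{prop}

\begin{example}\label{ex:pareto}
Let $\tF(x)=x^{-\alpha}$ for $x\ge1$, with $\alpha\le1/3$. This law satisfies \eqref{e:CD}, so the SRT holds for every $\mu$ of rank one with this $F$. Such $\mu$ exist in every dimension, for instance on $\SO(d-1,1)$ if $d\ge3$. By Proposition \ref{p:sharp}, the SRT fails for another $\mu$ on $\SL_d(\R)$ with the same $F$ whenever $d\ge3$. The mechanism is visible for $d=3$. If $y,y'\in(s,2s]$, then
\[
\mathrm{diag}(e^y,e^s,e^{-y-s})\quad\text{and}\quad\mathrm{diag}(e^{-y'-s},e^s,e^{y'})
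\]
have log-norms $y$ and $y'$, while their product has log-norm exactly $2s$. Thus two large steps with smoothly distributed sizes can give $U$ an atom of order $x^{-2\alpha}$ at $x=2s$. This is at least of the order $x^{\alpha-1}$ predicted by \eqref{e:SRT} precisely when $\alpha\le1/3$.\qed
\end{example}

So for a general walk on $\SL_d(\R)$, a criterion for the SRT in terms of $F$ alone exists exactly when $d=2$ or $\alpha>1/3$, and the theorems above provide it. In the remaining range we do not give a criterion in terms of $\mu$.

The splitting of $U$ according to the number of steps, and then according to large jumps, follows \cite{GL,Do,Chi,CD}. To control cancellations we use a decoupling estimate that needs no moments. Estimates of this kind were obtained by P\'eneau \cite{Pe1,Pe2} with the pivoting technique of Gou\"ezel \cite{Go2}; we give a direct proof of the form we need by a counting argument. The case of rank one rests on an anti-concentration inequality for products in hyperbolic spaces, Lemma \ref{l:product}.

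Section \ref{s:bounds} states an LLT and the bounds on the contribution of small $n$. Section \ref{s:SRT} deduces the two theorems from them, and Section \ref{s:tools} proves the LLT and the bounds. Proposition \ref{p:sharp} is proved in Section \ref{s:sharp}.

\section{Bounds for small-\emph{n} contribution}\label{s:bounds}
We write $f\ll g$ or $f=O(g)$ if $|f|\le Cg$, and $f\asymp g$ if $f\ll g\ll f$. The constant $C$ may depend on $\mu,A,h$ and on parameters that have been fixed. It never depends on $n,x,y,\ell,\delta$, on positions in a product, or on deterministic matrices. Potter's bounds and Karamata's theorem \cite[\S1.5]{BGT} are used freely.

We may assume that $A$ is continuous, equal to $1$ on $(-\infty,1]$, and strictly increasing on $[1,\infty)$. Let $a_n\ge1$ solve $A(a_n)=n$, and for $x\ge1$ put
\[
b(x)=A(x)/x,\qquad w(x)=A(x)^2/x,\qquad \beta=1-2\alpha .
\]
Call $f(x,\delta)\ge0$ \emph{negligible} if $\lim_{\delta\to0}\varlimsup_{x\toi}f(x,\delta)/b(x)=0$. Let $X_i=\kappa(g_i)$, so that $S_n=X_1+\cdots+X_n$. Let $g_0$ be one more independent matrix with law $\mu$, and $X=\kappa(g_0)$. Then \eqref{e:CD} says that
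\[
\mathcal J(x,\delta):=\E[w(x-X);\ 1\le x-X\le\delta x]
\]
is negligible.

For $g\in\SL_d(\R)$ we have $\kappa(g^{-1})\le(d-1)\kappa(g)$. Hence for any matrix $p$,
\begin{equation}\label{e:triv}
\kappa(p)-(d-1)\kappa(g)\le\kappa(pg),\,\kappa(gp)\le\kappa(p)+\kappa(g).
\end{equation}
For $y>0$ and fixed $k\ge1$, with some $c>0$,
\begin{gather}
\pr{S_n>y}\ll n/A(y),\qquad\pr{S_n\le y}\le e^{-cn/A(y)},\label{e:S1}\\
\mathbb P\Big\{\sum_{i\le n}X_i\cf{X_i\le y}>2ky\Big\}\le\pr{S_n>y}^k\ll(n/A(y))^k.\label{e:S2}
\end{gather}
The first bound follows by truncation at $y$ and Markov's inequality, and the second from $\pr{S_n\le y}\le(1-\tF(y))^n$. For \eqref{e:S2}, the truncated walk must advance by more than $y$ on $k$ successive occasions, since each advance is at most $2y$ when first completed. Also, for $y\ge1$,
\begin{equation}\label{e:Kar}
\sum_{n\le A(y)}\frac{n^s}{a_n}\ll\frac{A(y)^{s+1}}y\ \text{ if }(s+1)\alpha>1,\qquad
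\sum_{n\ge A(y)}\frac{n^s}{a_n}\ll\frac{A(y)^{s+1}}y\ \text{ if }(s+1)\alpha<1 .
\end{equation}
Finally, $S_n/a_n$ converges in law to a positive stable variable. Its density $\phi$ is continuous on $\R$, positive on $(0,\infty)$, vanishes at infinity, and satisfies $\alpha\int_0^\infty t^{-\alpha}\phi(t)\,\dd t=c_\alpha$.

\begin{theorem}\label{t:LLT}
As $n\toi$, uniformly over $x\in\R$, matrices $p,q$ of norm one, and unit vectors $v$,
\begin{gather*}
a_n\pr{\kappa(p\Pi_nq)\in x+I}-h\phi(x/a_n)\to0,\\
a_n\E\big[\psi([\Pi_nv])\cf{\kappa(\Pi_nv)\in x+I}\big]-h\phi(x/a_n)\int\psi\,\dd\nu\to0
\end{gather*}
for each continuous $\psi$ on $\mathrm P(\R^d)$.
\end{theorem}

By a \emph{run} in a product of independent matrices we mean a string of consecutive factors, each with law $\mu$. Suppose a product $W$ contains a run of length at least $cn$, and $E$ is an event determined by the other factors. Conditioning on those factors, Theorem \ref{t:LLT} gives
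\begin{equation}\label{e:run}
\pr{E,\ \kappa(W)\in x+I}\ll\pr{E}/a_n .
\end{equation}
For bounded $n$ this bound is trivial, so there is no need to worry about empty runs.

To isolate one large jump, put $W_{n,i}=g_1\cdots g_i\,g_0\,g_{i+1}\cdots g_n$ for $0\le i\le n$. Given $\eta>0$ and $\gamma\in(0,1)$, define
\begin{align*}
R(x,\delta)&=\sum_{1\le n<A(\delta x)}\sum_{i=0}^n\pr{X>\gamma x,\ \kappa(W_{n,i})\in x+I,\ S_n\le a_n^{1+\eta}},\\
R'(x)&=\sum_{n\ge1}\sum_{i=0}^n\pr{X>\gamma x,\ \kappa(W_{n,i})\in x+I,\ S_n>a_n^{1+\eta}} .
\end{align*}
The main upper bounds are the following. The rank matters only for $R'$.

\begin{theorem}\label{t:small}
Let $\alpha\le1/2$ and let \eqref{e:CD} hold. There is $\eta>0$ such that for every $\gamma\in(0,1)$,
\begin{enumerate}
\item[1)] $R(x,\delta)$ is negligible;
\item[2)] $R'(x)=o(b(x))$, provided that $\alpha>1/3$ or $\mu$ has rank one.
\end{enumerate}
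\end{theorem}

In the other direction, let $U_\delta(x)=\sum_{n<A(\delta x)}\pr{\kappa(\Pi_n)\in x+I}$.

\begin{prop}\label{p:low}
There are $z_0,C\ge1$ such that for each sufficiently small $\delta$ and all large $x$,
\[
U_{C\delta}(x)\gg\E[w(x-X);\ z_0\le x-X\le\delta x].
\]
\end{prop}

We also record what \eqref{e:CD} says about the mass of intervals; compare \cite[\S1.4]{CD}.

\begin{lemma}\label{l:F}
Let $\alpha\le1/2$ and let \eqref{e:CD} hold. Then $F([x-y,x+y])=o(b(x))$ for fixed $y$. Moreover, for fixed $\gamma\in(0,1)$ and $\rx>0$,
\begin{align}
F([x-y,x+y])&\ll b(x)/w(y),&&1\le y\le x/2,\label{e:F1}\\
\sup_s\pr{X>\gamma x,\ |X-s|\le y}&\ll b(x)y^{\beta+\rx},&&x,y\ge1.\label{e:F2}
\end{align}
\end{lemma}
\begin{proof}
For $y\ge1$ and $x'=x+2y$ we have $w(y)F([x-y,x+y])\ll\mathcal J(x',3y/x')$. This gives the first claim, and \eqref{e:F1} for $y\le\delta_0x$ with some fixed $\delta_0>0$. For larger $y$, \eqref{e:F1} follows from $\tF(x/3)\ll b(x)/w(x)$. If $y\le\gamma x/4$, only $s\ge3\gamma x/4$ matter in \eqref{e:F2}, and \eqref{e:F1} applies with $b(s)\ll b(x)$ and $1/w(y)\ll y^{\beta+\rx}$. If $y>\gamma x/4$, use $\tF(\gamma x)\ll b(x)/w(x)\ll b(x)y^{\beta+\rx}$.
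\end{proof}

\section{Proofs of SRTs}\label{s:SRT}
For each $\delta>0$, uniformly over $p,q$ of norm one,
\begin{equation}\label{e:large}
\lim_{x\toi}\frac1{b(x)}\sum_{n\ge A(\delta x)}\pr{\kappa(p\Pi_nq)\in x+I}=\alpha h\int_0^{1/\delta}t^{-\alpha}\phi(t)\,\dd t .
\end{equation}
Indeed, by \eqref{e:Kar} the error terms in Theorem \ref{t:LLT} add up to $o(b(x))$. The main terms form a Riemann sum in the variable $t=x/a_n$, whose tail is also controlled by \eqref{e:Kar}. The same holds with the weight $\psi$. Letting $\delta\to0$ yields, as in the scalar case,
\begin{equation}\label{e:reduce}
\text{the SRT holds}\iff U_\delta(x)\text{ is negligible}.
\end{equation}
In particular, the SRT implies $\pr{\kappa(\Pi_n)\in x+I}=o(b(x))$ for each fixed $n$.

\subsection{Proof of Theorem \ref{t:GT}}
If $\kappa(p\Pi_nq)>x$, then $S_n>x$. So one of the two halves of $X_1,\ldots,X_n$ has sum greater than $x/2$, and the other half provides a run. By \eqref{e:run} and \eqref{e:S1},
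\[
\pr{\kappa(p\Pi_nq)\in x+I}\ll\frac n{a_nA(x)} .
\]
By \eqref{e:Kar}, the sum over $n<A(\delta x)$ is $O(w(\delta x)/A(x))$, and $w(\delta x)/A(x)\sim\delta^{2\alpha-1}b(x)$. This is negligible, uniformly in $p,q$, so \eqref{e:large} gives the first limit. The second follows in the same way, on regarding $v$ as a matrix with one nonzero column.

\subsection{Proof of Theorem \ref{t:LE}}
1) Suppose the SRT holds. By \eqref{e:reduce} and Proposition \ref{p:low}, the part of $\mathcal J(x,\delta)$ with $x-X\ge z_0$ is negligible. Since $F(x+I)=o(b(x))$, the remaining part is $o(b(x))$. Thus \eqref{e:CD} holds.

2) Suppose \eqref{e:CD} holds. Fix an integer $k>1/\alpha$ and let $\gamma=1/(4k)$. Splitting into halves as above and using \eqref{e:S2},
\[
\pr{\kappa(\Pi_n)\in x+I,\ \max_{i\le n}X_i\le\gamma x}\ll\frac1{a_n}\Big(\frac n{A(x)}\Big)^k .
\]
By \eqref{e:Kar}, the sum over $n<A(\delta x)$ is $O(\delta^{(k+1)\alpha-1}b(x))$ for large $x$, which is negligible. By a union bound over the position of a jump greater than $\gamma x$, the rest of $U_\delta(x)$ is at most
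\[
F(x+I)+R(x,\delta)+R'(x).
\]
This is negligible by Lemma \ref{l:F} and Theorem \ref{t:small}, and \eqref{e:reduce} completes the proof.

\section{Proofs of technical tools}\label{s:tools}
\subsection{Decoupling}
Using a measurable choice of singular value decomposition, write
\[
g=\|g\|\big(u(g)u^*(g)+e(g)\big),
\]
where $u(g)$ is a unit column, $u^*(g)$ is a unit row, and $\|e(g)\|=\lambda(g):=\|\wedge^2g\|/\|g\|^2$ is the ratio of the second singular value to the first.

We use one classical result \cite{GR}, \cite[Part A, Ch.~III, \S3]{BL}. Under strong irreducibility and proximality, and with no moment assumption, almost surely all limit points of $\Pi_n/\|\Pi_n\|$ have rank one and the same range. This range has law $\nu$, and $\nu$ gives zero mass to every proper projective subspace. The same is true for the transposed matrices, with a measure $\nu^*$.

Consequently $\lambda(\Pi_n)\to0$ in probability, and the directions of $u(\Pi_n)$ and $u^*(\Pi_n)$ converge in law to $\nu$ and $\nu^*$. By compactness of the unit sphere,
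\begin{equation}\label{e:proper}
\lim_{\rx\to0}\varlimsup_{n\toi}\ \sup_{\|f\|=\|v\|=1}\Big(\pr{|fu(\Pi_n)|<\rx}+\pr{|u^*(\Pi_n)v|<\rx}\Big)=0 ,
\end{equation}
where $f$ denotes a row and $v$ a column. For $p,q$ of norm one,
\begin{equation}\label{e:pgq}
\|pgq\|/\|g\|=\|pu(g)\|\,\|u^*(g)q\|+O(\lambda(g)),
\end{equation}
with $\|pu(g)\|\ge|u^*(p)u(g)|$ and $\|u^*(g)q\|\ge|u^*(g)u(q)|$. So by \eqref{e:proper}, $\kappa(p\Pi_nq)-\kappa(\Pi_n)$ is bounded in probability as $n\toi$, uniformly in $p,q$.

Call a matrix $M$ \emph{$\omega$-flat} if there are vectors $y,z$ with $|M_{ab}-y_az_b|\le\omega|y_az_b|$ for all $a,b$. Then $M$ is within $\omega\|y\|\|z\|$ of a matrix of rank at most one and norm $\|y\|\|z\|$. The same applies to each submatrix, with the corresponding parts of $y$ and $z$. In particular, $\lambda(M)\le2\omega$ if $M\ne0$ and $\omega\le1/2$.

\begin{lemma}\label{l:flat}
There is $c>0$ such that for all large $n$, all $2d\times d$ matrices $\mathbf p$ and all $d\times2d$ matrices $\mathbf q$, the matrix $\mathbf p\Pi_n\mathbf q$ is $e^{-n^c}$-flat with probability at least $1-e^{-n^c}$.
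\end{lemma}
\begin{proof}
Fix $\varrho>0$ with $2(3\varrho)^{1/(4d+1)}\le1/e$. Choose $\rx\in(0,1)$ and $n_0$ so that the supremum in \eqref{e:proper} is at most $\varrho$ for $n\ge n_0$. We first prove the following claim.
\begin{quote}
If $m\ge n_0$, $\pr{\lambda(\Pi_m)>\lambda_*}\le3\varrho$ and $n\ge Km$, then $\mathbf p\Pi_n\mathbf q$ is $(\lambda_*/\rx^2)$-flat outside an event of probability $(4d+1)e^{-K}$.
\end{quote}
By conditioning on the last factors, assume $n=Km$. Write $\Pi_n=B_1\cdots B_K$ in blocks of length $m$. For a row $f$ of $\mathbf p$ and a column $v$ of $\mathbf q$, let $f_j=fB_1\cdots B_{j-1}$ and $v_j=B_{j+1}\cdots B_Kv$. Say that block $j$ is
\begin{itemize}
\item bad for $f$ if $|f_ju(B_j)|<\rx\|f_j\|$;
\item bad for $v$ if $|u^*(B_j)v_j|<\rx\|v_j\|$;
\item bad by itself if $\lambda(B_j)>\lambda_*$.
\end{itemize}
This makes $4d+1$ types of bad blocks. For a fixed row, reveal the blocks from left to right: each is bad with conditional probability at most $\varrho$. For a fixed column, do the same from right to left. Thus, for any one type, $s$ prescribed blocks are all bad with probability at most $(3\varrho)^s$. If every block is bad, some type occurs at least $K/(4d+1)$ times. This has probability at most
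\[
(4d+1)2^K(3\varrho)^{K/(4d+1)}\le(4d+1)e^{-K}.
\]
If block $j$ is not bad, then for all rows $f$ and columns $v$,
\[
f\Pi_nv=f_jB_jv_j=\|B_j\|\,(f_ju(B_j))\,(u^*(B_j)v_j)\,(1+\omega_{f,v}),\qquad|\omega_{f,v}|\le\lambda_*/\rx^2 .
\]
This proves the claim.

Fix $K_0$ with $(4d+1)e^{-K_0}\le\varrho$. Put $\lambda_j=(\rx^4/2)\exp(-2^j)$ and $m_j=(2K_0)^jm_0$, where $m_0\ge n_0$ is so large that $\pr{\lambda(\Pi_{m_0})>\lambda_0}\le\varrho$. We show by induction that $\pr{\lambda(\Pi_{m_j})>\lambda_j}\le\varrho$ for all $j$. Let $B,B'$ be independent copies of $\Pi_{m_j}$. Since $\|BB'\|\ge\|B\|\|B'\||u^*(B)u(B')|$ and $\|\wedge^2\cdot\|$ is submultiplicative, $\lambda(BB')\le\lambda_j^2/\rx^2$ outside an event of probability $3\varrho$. By the claim with $m=2m_j$ and $K=K_0$,
\[
\lambda(\Pi_{m_{j+1}})\le2\lambda_j^2/\rx^4=\lambda_{j+1}
\]
outside an event of probability $\varrho$, as required.

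Finally, apply the claim with the largest $m_j\le\sqrt n$ and $K=\lfloor\sqrt n\rfloor$. Since $2^j$ then exceeds a positive power of $n$, the lemma follows.
\end{proof}

From now on $\ve_n=\min(1,Ce^{-n^c})$ with $C$ large. For nonzero $d\times d$ matrices $p,q$, apply the lemma to $\mathbf p=\binom{p}{\mathrm{Id}}$ and $\mathbf q=(q\ \ \mathrm{Id})$. The four blocks of $\mathbf p\Pi_n\mathbf q$ are $p\Pi_nq$, $p\Pi_n$, $\Pi_nq$ and $\Pi_n$. Comparing their norms shows that, outside an event of probability $\ve_n$,
\begin{equation}\label{e:D1}
|\kappa(p\Pi_nq)-\kappa(p\Pi_n)-\kappa(\Pi_nq)+\kappa(\Pi_n)|\le\ve_n ,
\end{equation}
and hence, by \eqref{e:triv},
\begin{equation}\label{e:D2}
|\kappa(p\Pi_nq)-\kappa(p)-\kappa(q)|\le2dS_n+1 .
\end{equation}

\subsection{The total cancellation}
Fix $g\in\SL_d(\R)$ and $0\le i\le n$, and put
\begin{equation}\label{e:Y}
Y=\kappa(g_1\cdots g_i\,g\,g_{i+1}\cdots g_n)-\kappa(g),\qquad\Delta=S_n-Y .
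\end{equation}
By \eqref{e:triv}, $-(d-1)S_n\le Y\le S_n$. The next lemma uses the observation of \cite{Pe2} that a large cancellation needs two large factors close to each other.

\begin{lemma}\label{l:defect}
There is $\sigma\in(0,1/3)$ such that, with $r_n=a_nn^{-\sigma}$ and for large $n$, the event $\{\Delta>r_n\}$ is contained in $E_0\cup E_1\cup E_2$, where the following hold uniformly in $g$ and $i$.
\begin{itemize}
\item $\pr{E_0}$ decays faster than any power of $n$.
\item Each of $E_1,E_2$ has probability $O(n^{-\sigma})$ and is determined by the factors outside a run of length at least $n/5$.
\end{itemize}
\end{lemma}
\begin{proof}
Fix $s\in(\alpha,\min(1,2\alpha))$ and $\sigma\in(0,1/3)$ with $1+3\sigma<s/\alpha$. Let $m=\lceil n^\sigma\rceil$. Denote the factors in \eqref{e:Y} by $\tilde g_1,\ldots,\tilde g_{n+1}$, and put
\[
\xi_j=\kappa(\tilde g_j),\qquad
c_j=\kappa(\tilde g_1\cdots\tilde g_{j-1})+\xi_j-\kappa(\tilde g_1\cdots\tilde g_j),\qquad
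\tau_j=\sum_{0<j-l\le2m}\xi_l .
\]
Then $\Delta=\sum_jc_j$ and $0\le c_j\le d\xi_j$.

If $j\le2m+1$, then $c_j\le d\tau_j$ by \eqref{e:triv}. Otherwise the $2m$ factors preceding $\tilde g_j$ contain a run $M$ of length $m$. Write $\tilde g_1\cdots\tilde g_{j-1}=pMq$. Apply \eqref{e:D2} to $pM(q\tilde g_j)$, and use $\kappa(q\tilde g_j)\ge\xi_j-(d-1)\kappa(q)$. This gives $c_j\le(2d+1)\tau_j+1$ outside an event of probability $\ve_m$. Hence, outside an event $E_0$ of probability at most $(n+1)\ve_m$,
\[
\Delta\le n+1+(2d+1)Z,\qquad Z=\sum_{0<j-l\le2m}\min(\xi_j,\xi_l).
\]

Note that $n=o(r_n)$. The minimum of two independent $X_i$ has tail $\tF^2$, hence a finite moment of order $s$. So for fixed $c>0$, the terms of $Z$ that do not involve $g$ add up to more than $cr_n$ with probability $O(nm/r_n^s)=O(n^{-\sigma})$. The terms that involve $g$ are bounded by a sum of at most $4m$ of the $X_i$. By \eqref{e:S1}, this exceeds $cr_n$ with probability $O(m/A(r_n))=O(n^{2\sigma-1})=O(n^{-\sigma})$.

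Now split $Z$ into the terms with $j\le n/2$ and those with $j>n/2$. Let $E_1$ and $E_2$ be the events that the respective part exceeds $r_n/(8d+4)$. Each part leaves out at least $n/2-2m-1$ consecutive factors, and these contain a run of length at least $n/5$.
\end{proof}

\subsection{Proof of Theorem \ref{t:LLT}}
Let $\chi_n(\theta;p,q)=\E[e^{\ii\theta\kappa(p\Pi_nq)};\ p\Pi_nq\ne0]$ and $\rho_n(\theta)=\sup_{p,q\ne0}|\chi_n(\theta;p,q)|$. The supremum may be restricted to matrices of norm one. Conditioning on one factor shows that $\rho_n(\theta)$ is non-increasing in $n$.

By Lemma \ref{l:defect} with $g=\mathrm{Id}$, $(S_n-\kappa(\Pi_n))/a_n\to0$ in probability, as is known from \cite{Pe2}. Together with the statement following \eqref{e:pgq}, this gives
\begin{equation}\label{e:weak}
\chi_n(t/a_n;p,q)\to\hat\phi(t):=\int e^{\ii ty}\phi(y)\,\dd y ,
\end{equation}
uniformly over $p,q$ of norm one and over bounded $t$.

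\smallskip\noindent\emph{A recursion.}
Write $\Pi_{3n}=BMB'$ in blocks of length $n$. By \eqref{e:D1}, $\kappa(pBMB'q)$ is close to $\kappa(pBM)+\kappa(MB'q)-\kappa(M)$. The first two terms are independent given $M$. Therefore
\begin{equation}\label{e:rec}
\rho_{3n}(\theta)\le\rho_n(\theta)^2+(2+|\theta|)\ve_n .
\end{equation}
Fix $\Theta>0$, an integer $k>2/\alpha$, and $\rho_*=3^{-k}/2$. Choose $n_1$ so that $(2+\Theta)\ve_{3^jn_1}\le\rho_*3^{-k(j+1)}/2$ for all $j\ge0$. If $|\theta|\le\Theta$, $m\ge n_1$ and $\rho_m(\theta)\le\rho_*$, then \eqref{e:rec} gives $\rho_{3^jm}(\theta)\le\rho_*3^{-kj}$ by induction. Thus
\begin{equation}\label{e:decay}
\rho_n(\theta)\ll(m/n)^k\quad\text{for all }n\ge1 .
\end{equation}

\smallskip\noindent\emph{Small frequencies.}
Choose $t_0$ with $|\hat\phi(t)|<\rho_*/2$ for $|t|\ge t_0$. By \eqref{e:weak}, there is $\theta_0>0$ such that \eqref{e:decay} applies to every $0<|\theta|\le\theta_0$ with $m=\lceil A(t_0/|\theta|)\rceil$. Since $k\alpha>2$,
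\begin{equation}\label{e:smallf}
\rho_n(t/a_n)\ll t^{-2},\qquad t_0\le|t|\le\theta_0a_n .
\end{equation}

\smallskip\noindent\emph{Other frequencies.}
We claim that $\rho_n(\theta)\to0$ for each $\theta\ne0$. The proof uses cross ratios, as is customary for non-arithmeticity \cite{Be}. By \eqref{e:rec}, the limit is $0$ or $1$. Suppose it is $1$, and choose $p_n,q_n$ of norm one with $|\chi_{2n}(\theta;p_n,q_n)|\to1$. Then $e^{\ii\theta\kappa(p_n\Pi_{2n}q_n)}$ differs from a constant of modulus one by a quantity tending to $0$ in probability. Take four independent copies $B_1,B_2,B_1',B_2'$ of $\Pi_n$, and put
\[
L_n=\sum_{a,b\in\{1,2\}}(-1)^{a+b}\kappa(p_nB_aB_b'q_n).
\]
Then $e^{\ii\theta L_n}\to1$ in probability. On the other hand,
\[
\frac{\|p_nBB'q_n\|}{\|B\|\|B'\|}=\|p_nu(B)\|\,|u^*(B)u(B')|\,\|u^*(B')q_n\|+O(\lambda(B)+\lambda(B')),
\]
and by \eqref{e:proper} the three factors on the right are bounded away from zero in probability. Hence $L_n$ converges in law to
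\[
L=\log\left|\frac{(f_1v_1)(f_2v_2)}{(f_1v_2)(f_2v_1)}\right| ,
\]
where $f_1,f_2\sim\nu^*$ and $v_1,v_2\sim\nu$ are independent. So $\theta L\in2\pi\mathbb Z$ almost surely. By continuity, this holds at all points of the supports where $L$ is finite.

Fix $v_1$ in the support of $\nu$. As $\nu^*$ charges no proper subspace, its support contains a basis $f_1,\ldots,f_d$ with all $f_av_1\ne0$. If $v_2$ is in the support of $\nu$ and close enough to $v_1$, the cross ratios formed with $f_1$ and $f_a$ are close to $1$, hence equal to $1$. This forces $[v_2]=[v_1]$. Thus $[v_1]$ is an atom of $\nu$, which is impossible. The claim follows.

By \eqref{e:D2},
\[
|\rho_m(\theta)-\rho_m(\theta')|\le2\ve_m+\E\min\{2,\,|\theta-\theta'|(2dS_m+1)\}.
\]
So each $\theta\ne0$ has a neighborhood on which $\rho_m\le\rho_*$ for some $m\ge n_1$. By compactness and monotonicity, one $m$ serves for all $\theta_0\le|\theta|\le\Theta$. Then \eqref{e:decay} gives
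\begin{equation}\label{e:largef}
\sup_{\theta_0\le|\theta|\le\Theta}\rho_n(\theta)\ll n^{-k}=o(1/a_n).
\end{equation}

\smallskip\noindent\emph{Conclusion.}
Let $\varphi$ be continuous and integrable, with Fourier transform supported in $[-\Theta,\Theta]$, and set $\varphi(-\infty)=0$. By Fourier inversion and \eqref{e:weak}, \eqref{e:smallf}, \eqref{e:largef},
\[
a_n\E\varphi(\kappa(p\Pi_nq)-x)-\phi(x/a_n)\int\varphi\to0
\]
uniformly in $x,p,q$. The indicator of $I$ lies between two such functions whose integrals are arbitrarily close to $h$ \cite{Va}. This proves the first assertion.

For the second, let $m=\lfloor\sqrt n\rfloor$, and let $e_1$ be the first coordinate vector. Apply Lemma \ref{l:flat} to $\Pi_m$, with $e_1$ and $g_{m+1}\cdots g_nv$ among the columns of $\mathbf q$. It shows that $[\Pi_nv]$ is within $O(\ve_m)$ of $[\Pi_me_1]$, outside an event of probability $\ve_m=o(1/a_n)$. So we may replace $\psi([\Pi_nv])$ by $\psi([\Pi_me_1])$. Now condition on $\Pi_m$ and use the first assertion with $p=\Pi_m/\|\Pi_m\|$. The result follows because $a_{n-m}\sim a_n$, $\kappa(\Pi_m)/a_n\to0$ in probability, and $[\Pi_me_1]$ converges in law to $\nu$.

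\subsection{Proof of Theorem \ref{t:small}, part 1)}
Let $\eta=\sigma\alpha/2$, with $\sigma$ from Lemma \ref{l:defect}. Put $\beta_1=1-3\alpha/2$ and $\beta_2=1-5\alpha/4$, so that $\beta<\beta_1<\beta_2<1-\alpha$. With $Y$ as in \eqref{e:Y}, define
\[
P_n(y)=\sup_{g,\,i}\pr{Y\in y+I,\ S_n\le a_n^{1+\eta}} .
\]
We show that
\begin{align}
a_nP_n(y)&\ll(A(y)/n)^\sigma,&&y\in\R,\label{e:P1}\\
a_nP_n(y)&\ll(a_n/y)^{\beta_1},&&y\ge a_n.\label{e:P2}
\end{align}
In \eqref{e:P2} we may assume $y\le a_n^{1+\eta}$, since otherwise $P_n(y)=0$. Then both bounds are trivial for bounded $n$, and both right sides are $\gg n^{-\sigma}$. By Lemma \ref{l:defect} and \eqref{e:run},
\[
\pr{Y\in y+I,\ \Delta>r_n}\ll n^{-\sigma}/a_n .
\]
It therefore suffices to consider the event $\{Y\in y+I,\ \Delta\le r_n\}$, on which $y<S_n\le y+h+r_n$.

For \eqref{e:P1}, choose a run of length $\lfloor n/2\rfloor$. The remaining $X_j$ have sum at most $y+h+r_n$. By \eqref{e:S1}, this has probability $O(e^{-cn/A(y)}+e^{-cn/A(r_n)})$ for some $c>0$. Since $n/A(r_n)$ grows like a positive power of $n$, \eqref{e:run} gives \eqref{e:P1}.

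For \eqref{e:P2} we need the scalar bound
\begin{equation}\label{e:scalar}
\pr{|S_m-y|\le r}\ll(r/y)^{\beta_2},\qquad m\le n,\ r\ge a_n .
\end{equation}
Fix $k>1/\alpha$ and $\gamma'=1/(4k)$. We may assume $r\le\gamma'y/4$. By \eqref{e:S2}, the case where all $X_j\le\gamma'y$ contributes $O((A(r)/A(y))^k)=O(r/y)$. By \eqref{e:F1}, the other case contributes at most
\[
n\sup_{s\ge3\gamma'y/4}F([s-r,s+r])\ll A(r)b(y)/w(r)=b(y)/b(r)\ll(r/y)^{\beta_2}.
\]
This proves \eqref{e:scalar}.

Now divide $\{1,\ldots,n\}$ into $K$ intervals of nearly equal length, where $K$ is a large constant. Let $T_1,\ldots,T_K$ be the corresponding sums of the $X$'s. Suppose $T_j$ is the smallest, and let $l\ge0$ be least with $T_j\le r:=2^la_n$. Then the following event $E_{j,l}$ occurs:
\[
\Big|\sum_{j'\ne j}T_{j'}-y\Big|\le(2+h)r,\quad\text{and, if }l\ge1,\quad T_{j'}>r/2\text{ for all }j'\ne j .
\]
It does not involve the $j$th interval, which contains a run of length $\gg n$. By \eqref{e:scalar} and \eqref{e:S1}, $\pr{E_{j,l}}$ is both $O((r/y)^{\beta_2})$ and $O(2^{-l\alpha(K-1)/2})$. For large $K$, a weighted geometric mean of these bounds gives $\pr{E_{j,l}}\ll(r/y)^{\beta_1}2^{-l}$. Applying \eqref{e:run} and summing over $j$ and $l$ proves \eqref{e:P2}.

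Let $V(y)=\sum_{1\le n<A(\delta x)}(n+1)P_n(y)$. Conditioning on $g_0$ bounds $R(x,\delta)$ by $\E[V(x-X);\ X>\gamma x]$. The sequence $na_n^{\beta_1-1}$ is regularly varying with exponent $-1/2$, and $(2-\sigma)\alpha<1$. So using \eqref{e:P2} for $n\le A(y)$ and \eqref{e:P1} for $n>A(y)$,
\[
V(y)\ll w(y)\quad(y\ge1),\qquad V(y)\ll w(\delta x)(\delta x/y)^{\beta_1}\quad(y\ge\delta x\ge1).
\]
For $y<1$ we have $P_n(y)\ll n^{-\sigma}/a_n$, and $P_n(y)=0$ unless $|y|\le da_n^{1+\eta}+h$. Since $(\beta+\sigma\alpha)/(1+\eta)>\beta$, \eqref{e:Kar} yields $V(y)\ll(1+|y|)^{-\beta'}$ for some $\beta'>\beta$. Thus, for large $x$, the part of $R(x,\delta)$ with $X>x-1$ is at most a constant times
\[
\sum_{j\ge0}2^{-j\beta'}\pr{X>\gamma x,\ |X-x|\le2^j}.
\]
This is $o(b(x))$ by Lemma \ref{l:F} and dominated convergence.

Finally, split the range $x-X\ge1$ at $\delta'x$, where $\delta<\delta'<1$. Since $\tF(\gamma x)w(\delta x)\asymp\delta^{-\beta}b(x)$ for large $x$,
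\[
\varlimsup_{x\toi}\frac{R(x,\delta)}{b(x)}\ll\varlimsup_{x\toi}\frac{\mathcal J(x,\delta')}{b(x)}+\delta^{-\beta}(\delta/\delta')^{\beta_1}.
\]
Let $\delta\to0$ and then $\delta'\to0$.

\subsection{Products in rank one}
For a random matrix $H$, let $Q(H;t)=\sup_s\pr{|\kappa(H)-s|\le t}$. The next lemma is the only place where \eqref{e:rank} is used. Its point is that the amount of cancellation between two independent factors is, with high probability, on a short list determined by one of them.

\begin{lemma}\label{l:product}
Let $G$ satisfy \eqref{e:rank}, and let $H,H'$ be independent random elements of $G$ with $\kappa(H')\le s$. Then for $K,t\ge1$, both $Q(HH';t)$ and $Q(H'H;t)$ are at most
\[
CK\big[Q(H;t)+Q(H;t+ds)\,Q(H';t)\big]+4e^{-K},
\]
where $C$ depends only on $G$ and its action.
\end{lemma}
\begin{proof}
Let $(z|z')=\frac12[\dist(o,z)+\dist(o,z')-\dist(z,z')]$. By hyperbolicity, there is an integer $c_0\ge0$ such that $(z|z'')\ge\min\{(z|z'),(z'|z'')\}-c_0$ for all $z,z',z''$. For $HH'$ put $\xi=H^{-1}o$ and $\xi'=H'o$. For $H'H$ put $\xi=Ho$ and $\xi'=H'^{-1}o$. In either case, the log-norm of the product is
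\begin{equation}\label{e:gromov}
\kappa(H)+\kappa(H')-2(\xi|\xi')+O(1).
\end{equation}
Let $\mathsf m$ be the average of the laws of $\xi$ and $\xi'$. Put $B_j(z)=\{z':(z|z')\ge j\}$ and
\[
\Lambda(z)=\big\{j\ge0:\ \mathsf m(B_{j-c_0}(z))\ge2\mathsf m(B_{j+c_0+1}(z))\ \text{ and }\ \mathsf m(B_{j-c_0}(z))>e^{-K}\big\}.
\]
Within one residue class modulo $2c_0+1$, the mass $\mathsf m(B_{j-c_0}(z))$ is at least halved from each element of $\Lambda(z)$ to the next. Hence $\Lambda(z)$ has $O(K)$ elements.

Let $j=\lfloor(\xi|\xi')\rfloor$. The sets $B_{j+c_0+1}(\xi)$ and $B_{j+c_0+1}(\xi')$ are disjoint, and both lie in $B_{j-c_0}(\xi)\cap B_{j-c_0}(\xi')$. So the first condition in the definition of $\Lambda(z)$ holds for at least one $z\in\{\xi,\xi'\}$. If the second condition fails for this $z$, then the other point lies in the largest set $B_l(z)$ of mass at most $e^{-K}$. By independence, this has probability at most $2e^{-K}$ for each choice of $z$. Thus $j\in\Lambda(\xi)\cup\Lambda(\xi')$ outside an event of probability $4e^{-K}$.

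Suppose the log-norm of the product is within $t$ of a given $x$. If $j\in\Lambda(\xi')$, then by \eqref{e:gromov}, $\kappa(H)$ is within $t+O(1)$ of one of $O(K)$ numbers determined by $H'$. This has probability $O(KQ(H;t))$. If $j\in\Lambda(\xi)$, then $\kappa(H')$ is within $t+O(1)$ of one of $O(K)$ numbers determined by $H$, and in addition $|\kappa(H)-x|\le t+ds$ by \eqref{e:triv}. This has probability $O(KQ(H;t+ds)Q(H';t))$.
\end{proof}

\subsection{Proof of Theorem \ref{t:small}, part 2)}
Let $\ell$ range over $1,2,4,\ldots$, and write $W=W_{n,i}$. If $a_n^{1+\eta}<S_n\le2\ell$, then $n\le A(z_\ell)$, where $z_\ell=(2\ell)^{1/(1+\eta)}$. If moreover $X>\gamma x$ and $\kappa(W)\in x+I$, then the event
\[
D=\{X>\gamma x,\ |X-x|\le2d\ell+h\}
\]
occurs. Therefore $R'(x)\le\sum_\ell R_\ell(x)$, where
\[
R_\ell(x)=\sum_{1\le n\le A(z_\ell)}\sum_{i=0}^n\pi_{n,i},\qquad
\pi_{n,i}=\pr{D,\ \kappa(W)\in x+I,\ \ell<S_n\le2\ell}.
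\]
By Lemma \ref{l:F}, $R_\ell(x)=o(b(x))$ for fixed $\ell$, and for each $\rx>0$,
\begin{equation}\label{e:PD}
\pr D\ll b(x)\ell^{\beta+\rx}.
\end{equation}
By dominated convergence, it suffices to find $c>0$ such that
\begin{equation}\label{e:goal}
R_\ell(x)\ll b(x)\ell^{-c}\quad\text{for all large $\ell$ and all $x\ge1$}.
\end{equation}

\smallskip\noindent\emph{The case $\alpha>1/3$.}
If $S_n>\ell$, one half of $X_1,\ldots,X_n$ has sum greater than $\ell/2$, and the other half contains a run of length $\gg n$. Hence $\pi_{n,i}\ll\pr D\,n/(a_nA(\ell))$. By \eqref{e:Kar} with $s=2$,
\[
R_\ell(x)\ll b(x)\,\frac{\ell^{\beta+\rx}}{A(\ell)}\,\frac{A(z_\ell)^3}{z_\ell}.
\]
The coefficient of $b(x)$ is regularly varying in $\ell$ with exponent $\rx-(3\alpha-1)\eta/(1+\eta)$. Taking $\rx$ small gives \eqref{e:goal}.

\smallskip\noindent\emph{The case of rank one.}
We show that for every small fixed $\rx>0$,
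\begin{equation}\label{e:goal2}
\pi_{n,i}\ll\frac{b(x)\,\ell^{(2+2/\alpha)\rx}}{nA(\ell)},\qquad 1\le n\le A(z_\ell).
\end{equation}
This gives $R_\ell(x)\ll b(x)\ell^{(2+2/\alpha)\rx}A(z_\ell)/A(\ell)$, and so \eqref{e:goal}. Since $\pr D\ll b(x)\ell$ and $nA(\ell)\ll\ell^2$, terms of size $O(\pr D\,\ell^{-4})$ may be discarded.

Put $r=\ell^\rx a_n$. For small $\rx$ we have $r=o(\ell)$, and $n/A(r)\ll\ell^{-\rx\alpha/2}$. Fix an integer $k\ge8/(\rx\alpha)$. By a union bound and \eqref{e:S2}, outside an event of probability $O(\ell^{-4})$ that is independent of $D$, at most $k$ of $X_1,\ldots,X_n$ exceed $r$, and the others have sum at most $2kr$. For $J\subset\{1,\ldots,n\}$ with $1\le|J|\le k$, let $E_J(t)$ be the event that
\[
X_j\le r\ \ (j\notin J),\qquad\sum_{j\notin J}X_j\le t,\qquad r<X_j\le2\ell\ \ (j\in J),\qquad\max_{j\in J}X_j>\frac\ell{2k}.
\]
Up to a discarded term, $\pi_{n,i}\le\sum_J\pr{D,\ E_J(2kr),\ \kappa(W)\in x+I}$. There are $O(\ell^k)$ sets $J$.

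\smallskip\noindent\emph{Step 1: passing from scale $1$ to scale $r$.}
For some constant $C_1$,
\begin{multline}\label{e:smooth}
\pr{D,\ E_J(2kr),\ \kappa(W)\in x+I}\\
\ll\frac{\ell^{2\rx/\alpha}}{a_n}\,\pr{D,\ E_J(3kr),\ |\kappa(W)-x|\le C_1r}+\pr D\,\ell^{-k-4}.
\end{multline}
This is trivial if $n<\ell^\rx$, because then $a_n\ll\ell^{2\rx/\alpha}$. Otherwise choose a run $M$ of length $m\gg n$ that avoids $J\cup\{0\}$, and write $W=pMq$. Let $S(M)$ be the sum of the $X_j$ in the run. By \eqref{e:D2}, given $p$ and $q$,
\begin{equation}\label{e:pMq}
|\kappa(W)-\kappa(p)-\kappa(q)|\le2dS(M)+1
\end{equation}
outside an event of probability $\ve_m\ll\ell^{-k-4}$. Let $E$ be the event that $D$ occurs, the factors outside the run satisfy the conditions of $E_J(2kr)$, and
\[
|\kappa(p)+\kappa(q)-x|\le4dkr+1+h .
\]
By \eqref{e:pMq} and \eqref{e:run}, the left side of \eqref{e:smooth} is $O(\pr E/a_n+\pr D\,\ve_m)$. Conversely, given the factors outside the run, with probability at least $1/2$ both \eqref{e:pMq} and $S(M)\le r$ hold, when $\ell$ is large. Together with $E$, they imply the event on the right side of \eqref{e:smooth}. This proves \eqref{e:smooth}.

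\smallskip\noindent\emph{Step 2: anti-concentration at scale $r$.}
Write $\ell^{o(1)}$ for a factor that is $O(\ell^{\rx'})$ for every $\rx'>0$. On $E_J(3kr)$, each $X_j$ with $j\in J$ lies in an interval $(\ell_j,2\ell_j]$, where $\ell_j\in\{r,2r,4r,\ldots\}$, $\ell_j<2\ell$, and $\max_j\ell_j>\ell/(4k)$. Condition on $D$, on these intervals, and on all factors with index outside $J\cup\{0\}$, whose log-norms have sum at most $3kr$.

Absorbing the latter factors into their neighbors, $W$ becomes a product of independent matrices $H_j$, $j\in J\cup\{0\}$. They satisfy $|\kappa(H_j)-\kappa(g_j)|\ll r$. In particular, $\kappa(H_j)\ll\ell_j$ for $j\in J$. Since $F((\ell_j,2\ell_j])\asymp1/A(\ell_j)$, \eqref{e:F2} gives
\begin{equation}\label{e:Hj}
Q(H_j;t)\le\ell^{o(1)}(t/\ell_j)^\beta,\qquad t\ge r,\ j\in J ;
\end{equation}
for $t>\ell_j$ this is trivial. Likewise, by \eqref{e:F2} for $t\le\ell$ and \eqref{e:PD} for $t>\ell$, the matrix $H=H_0$ satisfies
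\begin{equation}\label{e:H}
Q(H;t)\le\ell^{o(1)}\,b(x)\,t^\beta/\pr D,\qquad t\ge r .
\end{equation}

Property \eqref{e:H} is preserved when $H$ is multiplied, on either side, by an independent $H_j$. To see this, apply Lemma \ref{l:product} with $K=(\log\ell)^2$ and $s\asymp\ell_j$. The term $e^{-K}$ is $O(b(x)/\pr D)$ by \eqref{e:PD}. For $t\le\ell_j$, the powers of $\ell_j$ in $Q(H;t+ds)Q(H_j;t)$ cancel by \eqref{e:Hj}. For $t>\ell_j$, that product is $O(Q(H;t))$. After at most $k$ multiplications, we find that \eqref{e:H} holds for $H=W$.

It remains to remove the conditioning. There are $O((\log\ell)^k)$ choices of $|J|$ and of the list of values $\ell_j$. For each of them, the sum over $J$ of the probabilities of the intervals is at most $\prod_j(n\tF(\ell_j))\ll n/A(\ell)$. Hence
\[
\sum_J\pr{D,\ E_J(3kr),\ |\kappa(W)-x|\le C_1r}\le\ell^{o(1)}\,b(x)\,r^\beta\,\frac n{A(\ell)} .
\]
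Since $r^\beta/a_n\le\ell^\rx a_n^{-2\alpha}\le\ell^{\rx+o(1)}n^{-2}$, combining this with \eqref{e:smooth} proves \eqref{e:goal2}.

\subsection{Proof of Proposition \ref{p:low}}
Let $z$ be large, $A(z)\le n\le2A(z)$ and $i\le n/2$, so that $a_{n-i}\asymp z$. Fix $g$, and let $Y$ be as in \eqref{e:Y}. The event $S_i\le z/2$ has probability $\gg1$. On it, $Y'=\kappa(g_1\cdots g_ig)-\kappa(g)$ lies in $[-dz/2,z/2]$, so $(z-Y')/a_{n-i}$ stays in a compact subset of $(0,\infty)$. Conditioning on $g_1,\ldots,g_i$ and applying Theorem \ref{t:LLT} gives $\pr{Y\in z+I}\gg1/z$ for all $z\ge z_0$, uniformly in $g$.

If also $z\le\delta x$, then a union bound and \eqref{e:run} give
\[
\pr{Y\in z+I,\ \max_{j\le n}X_j>x/2}\ll\frac{n\tF(x/2)}{a_n}\ll\frac{A(\delta x)}{zA(x)} .
\]
So for small $\delta$ and large $x$,
\[
\pr{Y\in z+I,\ \max_{j\le n}X_j\le x/2}\gg1/z .
\]
Apply this with $g=g_0$ and $z=x-X\in[z_0,\delta x]$, in which case $X>x/2$. Different values of $i$ then correspond to disjoint events for $\Pi_{n+1}$, as $i+1$ is the position of its only jump greater than $x/2$. There are $\gg A(z)^2$ pairs $(n,i)$, and $n+1<A(4^{1/\alpha}\delta x)$ for large $x$. Summing over these pairs and integrating over $g_0$ gives the proposition.

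\section{Proof of Proposition \ref{p:sharp}}\label{s:sharp}
Let $K=G\cap\SO(d)$, and let $\mathfrak a$ be a maximal abelian subspace of the space $\mathfrak p$ of symmetric matrices in the Lie algebra of $G$. Then $G=K\exp(\mathfrak a)K$ and $\dim\mathfrak a\ge2$. For $\mathsf a\in\mathfrak a$, let $N(\mathsf a)=\kappa(\exp\mathsf a)$ be the largest eigenvalue of $\mathsf a$. The function $N$ is convex, positively homogeneous, piecewise linear, and positive away from $0$.

If $g$ is proximal, then $\lambda(g^n)\to0$. So some element of $\mathfrak a$ has a simple largest eigenvalue. As this is an open condition, we can fix such an element $\mathsf a$ that is also regular. Near $\mathsf a$, the function $N$ agrees with a linear form. Fix $\mathsf v\ne0$ in the kernel of that form. For some $\rx>0$,
\begin{equation}\label{e:facet}
N(2\mathsf a+t\mathsf v)=2N(\mathsf a),\qquad|t|\le\rx .
\end{equation}
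The functions $t\mapsto N(\mathsf a\pm t\mathsf v)$ are convex and tend to infinity. So for some $T$ they are both strictly increasing on $[T,T+\rx]$, and they map it onto nondegenerate intervals $J_\pm\subset(0,\infty)$. Choose $s_j\toi$ with $A(s_j)^3\ll s_j$, growing so fast that the intervals $s_jJ_+$ are pairwise disjoint, and likewise the intervals $s_jJ_-$.

For $y\ge0$, let $\mathsf a_0(y)=y\mathsf a/N(\mathsf a)$. If $y=s_jN(\mathsf a\pm t\mathsf v)$ for some $j$ and $t\in[T,T+\rx]$, let $\mathsf a_\pm(y)=s_j(\mathsf a\pm t\mathsf v)$. Otherwise let $\mathsf a_\pm(y)=\mathsf a_0(y)$. Let $X\sim F$, and let $k,k'$ have the Haar law on $K$, all three being independent. Define $\mu$ as the mixture, with equal weights, of the laws of
\[
k\exp(\mathsf a_0(X))k',\qquad\exp(\mathsf a_+(X)),\qquad\exp(\mathsf a_-(X)).
\]
Each of these matrices has log-norm $X$, so $\kappa(g_1)\sim F$.

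The support of $\mu$ contains $K\exp(t\mathsf a)K$ for some $t>0$, and $\exp(t\mathsf a)$ is proximal. Suppose $\Gamma$ preserves a finite union of subspaces. The stabilizer of that union is an algebraic group containing $K$ and $\exp(t\mathsf a)$, hence $\exp(\R\mathsf a)$. Since $\mathsf a$ is regular, its conjugates under $K$ span $\mathfrak p$, so the stabilizer contains $G$. Being connected, $G$ preserves each maximal subspace in the union. By irreducibility, the union is $\{0\}$ or $\R^d$. Thus $\mu$ is strongly irreducible and proximal.

Finally, suppose $g_1$ is of the second kind with $X_1\in s_jJ_+$, and $g_2$ is of the third kind with $X_2\in s_jJ_-$. Then $g_1g_2=\exp(s_j(2\mathsf a+t\mathsf v))$ with $|t|\le\rx$. By \eqref{e:facet}, $\kappa(\Pi_2)=x_j:=2s_jN(\mathsf a)$. Hence
\[
\pr{\kappa(\Pi_2)=x_j}\ge\tfrac19F(s_jJ_+)F(s_jJ_-)\asymp A(x_j)^{-2}\gg b(x_j).
\]
By the remark following \eqref{e:reduce}, the SRT fails.

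\begin{small}
\begin{thebibliography}{99}
\bibitem{Be} Y.~Benoist. Propri\'et\'es asymptotiques des groupes lin\'eaires II. \emph{Adv. Stud. Pure Math.} 26 (2000), 33--48.
\bibitem{BGT} N.~H. Bingham, C.~M. Goldie and J.~L. Teugels. \emph{Regular Variation}. Cambridge University Press, 1989.
\bibitem{BL} P.~Bougerol and J.~Lacroix. \emph{Products of Random Matrices with Applications to Schr\"odinger Operators}. Birkh\"auser, 1985.
\bibitem{CD} F.~Caravenna and R.~Doney. Local large deviations and the strong renewal theorem. \emph{Electron. J. Probab.} 24 (2019). arXiv:1612.07635.
\bibitem{Chi} Z.~Chi. Integral criteria for Strong Renewal Theorems with infinite mean. arXiv preprint, December 2013.
\bibitem{Do} R.~A. Doney. One-sided local large deviation and renewal theorems in the case of infinite mean. \emph{Probab. Theory Related Fields} 107 (1997), 451--465.
\bibitem{Er} K.~B. Erickson. Strong renewal theorems with infinite mean. \emph{Trans. Amer. Math. Soc.} 151 (1970), 263--291.
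\bibitem{GL} A.~Garsia and J.~Lamperti. A discrete renewal theorem with infinite mean. \emph{Comment. Math. Helv.} 37 (1962/63), 221--234.
\bibitem{Go1} S.~Gou\"ezel. Correlation asymptotics from large deviations in dynamical systems with infinite measure. \emph{Colloq. Math.} 125 (2011), 193--212.
\bibitem{Go2} S.~Gou\"ezel. Exponential bounds for random walks on hyperbolic spaces without moment conditions. \emph{Tunis. J. Math.} 4 (2022), 635--671.
\bibitem{GLP} Y.~Guivarc'h and \'E.~Le Page. Spectral gap properties for linear random walks and Pareto's asymptotics for affine stochastic recursions. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 52 (2016), 503--574.
\bibitem{GR} Y.~Guivarc'h and A.~Raugi. Fronti\`ere de Furstenberg, propri\'et\'es de contraction et th\'eor\`emes de convergence. \emph{Z. Wahrsch. Verw. Gebiete} 69 (1985), 187--242.
\bibitem{HH} H.~Hennion and L.~Herv\'e. Stable laws and products of positive random matrices. \emph{J. Theoret. Probab.} 21 (2008), 966--981.
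\bibitem{K1} H.~Kesten. Random difference equations and renewal theory for products of random matrices. \emph{Acta Math.} 131 (1973), 207--248.
\bibitem{K2} H.~Kesten. Renewal theory for functionals of a Markov chain with general state space. \emph{Ann. Probab.} 2 (1974), 355--386.
\bibitem{ML} J.~Mei and Q.~Liu. Convergence to stable laws and a local limit theorem for products of positive random matrices. arXiv:2505.07626.
\bibitem{MT} I.~Melbourne and D.~Terhesiu. Operator renewal theory and mixing rates for dynamical systems with infinite measure. \emph{Invent. Math.} 189 (2012), 61--110.
\bibitem{Pe1} A.~P\'eneau. Limit theorems for a strongly irreducible product of independent random matrices under optimal moment assumptions. arXiv:2402.05751.
\bibitem{Pe2} A.~P\'eneau. Convergence to stable laws for products of random matrices. arXiv:2601.04863.
\bibitem{Va} J.~D. Vaaler. Some extremal functions in Fourier analysis. \emph{Bull. Amer. Math. Soc.} 12 (1985), 183--216.
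\bibitem{VT} V.~A. Vatutin and V.~A. Topchii. A key renewal theorem for heavy tail distributions with $\beta\in(0,0.5]$. \emph{Theory Probab. Appl.} 58 (2014), 333--342.
\bibitem{Wi} J.~A. Williamson. Random walks and Riesz kernels. \emph{Pacific J. Math.} 25 (1968), 393--415.
\end{thebibliography}
\end{small}
\end{document}
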